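\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\dlp}{\widetilde{\Delta\bp}}
\newcommand{\eps}{\varepsilon}

\title{Moments of Consumer Welfare:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauthier, Maes and Malhotra show that the $n$th moment of the welfare loss from a small price change is determined, through order $n+1$, by the $n$th and $(n+1)$st cross-sectional moments of demand. I prove this by computing one derivative of one scalar function, the loss per unit of price change. The same computation covers the compensating variation and the cost-of-living index, because the expenditure function solves the same differential equation in levels as in logarithms. The proof rests on Shephard's lemma alone and needs less regularity than the original. It also shows that the original cost-of-living formula has one term too many. That formula is false for the logarithmic index for which it is stated, and true for the proportional index. I prove the correct expansion for each.
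\end{abstract}

\section{Introduction}

A price change affects households differently, and a cross section shows each household at only one budget. Such data do not identify even the average welfare loss (Hausman and Newey, 2016). For small price changes, however, Theorem 1 of Gauthier, Maes and Malhotra (2023), henceforth GMM, recovers the two leading terms of every moment of the loss. It treats both the compensating variation (CV) and the cost-of-living index (CLI).

GMM's proof goes through the Hessian of the expenditure function. A lemma on moments and the Slutsky equation give a proposition about this Hessian, which is then inserted into the $n$th power of a second-order expansion. For the CLI the whole sequence is repeated, starting from a matrix Slutsky equation for budget shares. This note replaces both sequences with a single computation.

The idea is visible with two goods. Raise the price by $\eps$, compensating the consumer along the way. Her loss per unit of price increase, $A(\eps)=CV/\eps$, is the average of her demand $q$ along this path. A running average starts at the same value as the function being averaged and initially moves half as fast, so the same is true of their $n$th powers. Along the path, the price rises at rate $1$ and income at rate $q$. Hence
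\[
(A^n)'(0)=\frac12\,(D_p+qD_y)\,q^n
=\frac12\Big(D_p q^n+\frac{n}{n+1}D_y q^{n+1}\Big).
\]
The population mean of the right-hand side is the coefficient in the theorem. In logarithms, compensated income rises at a rate equal to the budget share, so the CLI requires no new computation.

This symmetry also exposes an error: the CLI half of GMM's theorem is false as printed. Their formula contains an extra term, which makes it the expansion of $\exp(CLI)-1$. I therefore prove their CV formula unchanged, the corrected formula for the CLI, and their printed CLI formula for the index to which it applies. All three hold for every moment and any number of goods, with the error order that GMM claim.

\paragraph{Related literature.}
The theorem is due to GMM, whose paper first circulated as Maes and Malhotra (2023), and theirs is the only proof I know. They also deserve credit for the observation that a power of demand times the income effect is the income derivative of the next power; see also Maes and Malhotra (2024). For the first power, they attribute this to Hildenbrand (1983) and Hoderlein (2011).

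The differential equation for compensated income is classical (Hurwicz and Uzawa, 1971; Hausman, 1981; Vartia, 1983). Hausman and Newey (2016) derive welfare bounds from it, and Baqaee, Burstein and Koike-Mori (2024) work with its logarithmic form. GMM use it in their Appendix B.1 to show that welfare is bounded, but not to obtain the expansion. Taylor expansions of a single consumer's welfare appear in McKenzie and Pearce (1976) and Dumagan and Mount (1991). My bound on the remainder uses the interpolation argument of Landau (1913). What this note adds is to differentiate the $n$th power of the loss per unit directly, in a form that is the same in levels and in logarithms.

\paragraph{Outline of the paper.}
Section~\ref{sec:frame} fixes the model, and Section~\ref{sec:id} states and proves the theorem. Section~\ref{sec:ext} locates the error in the original formula and extends the result beyond moments. Section~\ref{sec:concl} concludes. The appendix proves Shephard's lemma in the form used here.

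\section{Framework}\label{sec:frame}

\paragraph{Setup and notation.}
Consumer types $\omega$ are drawn from an arbitrary distribution. I write $\E$ for the mean over types and take all functions of $\omega$ to be measurable. Type $\omega$ has a continuous utility function $u^\omega$ on a compact set $\mathcal Q\subset\mathbb R^{k+1}_{++}$. The baseline budget $(\bp_0,y_0)$ is the center of an open ball $U$ of positive prices and incomes. A tilde denotes a componentwise logarithm, and $Df^n$ means the derivative of $f^n$.

\paragraph{Consumer demand.}
At each budget $(\bp,y)\in U$, type $\omega$ has a unique optimal bundle $\bq^\omega(\bp,y)$, which exhausts her income. Her vector of budget shares $\bw^\omega$ has entries $p_jq_j^\omega/y$.\footnote{If one price is held fixed, as in GMM, omit that coordinate from price changes and from derivatives. Nothing else changes.}

\begin{assumption}\label{ass}
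Each $\bq^\omega$ is twice continuously differentiable on $U$, with $\|D^2\bq^\omega\|\le g(\omega)$ there, where $1\le g<\infty$ and $\E[g]<\infty$.
\end{assumption}

This is weaker than GMM's conditions. They require an integrable envelope for the derivatives of all orders, as well as uniformly bounded income effects.

\paragraph{Moments of consumer demand.}
For a vector of weights $\bt$, let
\[
M_n(\bp,y;\bt)=\E\big[(\bt^\intercal\bq^\omega(\bp,y))^n\big],
\qquad
W_n(\bp,y;\bt)=\E\big[(\bt^\intercal\bw^\omega(\bp,y))^n\big].
\]
When types are independent of budgets, these are conditional means in the cross section. They are always differentiated with $\bt$ held fixed.

\paragraph{Measures of consumer welfare.}
The cost of baseline utility at prices $\bp$ is
\[
e^\omega(\bp)=\min\big\{\bp^\intercal\bq:\ \bq\in\mathcal Q,\ u^\omega(\bq)\ge u^\omega(\bq^\omega(\bp_0,y_0))\big\}.
\]
For new prices $\bp_1$, put $\Delta\bp=\bp_1-\bp_0$ and $\dlp=\widetilde\bp_1-\widetilde\bp_0$. As in GMM,
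\[
CV^\omega=e^\omega(\bp_1)-y_0,
\qquad
CLI^\omega=\log e^\omega(\bp_1)-\log y_0 .
\]
The function $e^\omega$ is Lipschitz, uniformly in $\omega$, and $e^\omega(\bp_0)=y_0$. Shephard's lemma says that, whenever $(\bp,e^\omega(\bp))\in U$,
\begin{equation}\label{eq:shep}
D_\bp e^\omega(\bp)=\bq^\omega(\bp,e^\omega(\bp))^\intercal,
\qquad\text{or equivalently}\qquad
D_{\widetilde\bp}\log e^\omega(\bp)=\bw^\omega(\bp,e^\omega(\bp))^\intercal .
\end{equation}
These textbook facts are proved in the appendix for completeness.

\section{Identification}\label{sec:id}

In the following statement, $M_j$ and its derivatives are evaluated at $(\bp_0,y_0;\Delta\bp)$, and $W_j$ and its derivatives at $(\bp_0,y_0;\dlp)$.

\begin{thm}\label{thm}
Under Assumption~\ref{ass}, for every integer $n\ge1$, as $\bp_1\to\bp_0$,
\begin{align}
\E[(CV^\omega)^n]&=M_n+\frac12\Big(D_\bp M_n\,\Delta\bp+\frac{n}{n+1}D_yM_{n+1}\Big)+O(\|\Delta\bp\|^{n+2}),\tag{a}\\
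\E[(CLI^\omega)^n]&=W_n+\frac12\Big(D_{\widetilde\bp}W_n\,\dlp+\frac{n}{n+1}D_{\widetilde y}W_{n+1}\Big)+O(\|\dlp\|^{n+2}),\tag{b}\\
\E\Big[\Big(\frac{CV^\omega}{y_0}\Big)^n\Big]&=W_n+\frac12\Big(D_{\widetilde\bp}W_n\,\dlp+\frac{n}{n+1}D_{\widetilde y}W_{n+1}+nW_{n+1}\Big)+O(\|\dlp\|^{n+2}).\tag{c}
\end{align}
\end{thm}

Part (a) is GMM's formula for the CV. The right-hand side of (c) is the formula they print for the CLI, and (b) is its correction.

\begin{proof}
Let $(\bx,m,\ba,\mu,C)$ stand for $(\bp,y,\bq^\omega,e^\omega,CV^\omega)$ in (a) and for $(\widetilde\bp,\widetilde y,\bw^\omega,\log e^\omega,CLI^\omega)$ in (b). In both cases $C=\mu(\bx_1)-\mu(\bx_0)$, and \eqref{eq:shep} reads $D\mu(\bx)=\ba(\bx,\mu(\bx))^\intercal$. Write $\bx_1-\bx_0=\eps\bd$ with $\eps>0$ and $\|\bd\|=1$, and put $f(\bx,m)=\bd^\intercal\ba(\bx,m)$.

\medskip\noindent\emph{The expansion.}
Define the compensated path, the value of $f$ along it, and the running average of that value:
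\[
z(s)=\big(\bx_0+s\bd,\ \mu(\bx_0+s\bd)\big),
\qquad
\varphi(s)=f(z(s)),
\qquad
A(s)=\int_0^1\varphi(rs)\,dr .
\]
Then $z'=(\bd,\varphi)$, so $C=\int_0^\eps\varphi=\eps A(\eps)$. Since $A(0)=\varphi(0)$ and $A'(0)=\frac12\varphi'(0)$,
\begin{equation}\label{eq:key}
(A^n)'(0)=\frac12(\varphi^n)'(0)
=\frac12\big(D_\bx f^n\,\bd+fD_mf^n\big)
=\frac12\Big(D_\bx f^n\,\bd+\frac{n}{n+1}D_mf^{n+1}\Big),
\end{equation}
with $f$ and its derivatives evaluated at the baseline. Taylor's theorem for $A^n$ gives
\[
C^n=\eps^nf^n+\frac{\eps^{n+1}}2\Big(D_\bx f^n\,\bd+\frac{n}{n+1}D_mf^{n+1}\Big)+\eps^{n+2}R,
\qquad
|R|\le\frac12\max_{[0,\eps]}|(A^n)''|.
\]
Now $\eps^j\E[f^j]$ is $M_j$ in case (a) and $W_j$ in case (b). Taking expectations therefore yields both formulas, provided that $\E|R|$ stays bounded and that $\E$ commutes with the derivatives.

\medskip\noindent\emph{The remainder.}
Let $K$ denote constants independent of $\omega$, $\bd$ and $\eps$. Call a function \emph{tame} if its derivatives of order $j=0,1,2$ are bounded by $Kg^{j/2}$. Let $U$ have radius $2\rho$, and let $V$ be the concentric ball of radius $\rho$. For $b\in V$, a unit vector $\xi$ and $\delta=\rho/\sqrt g\le\rho$, Taylor's theorem gives
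\[
\delta\,\|D\bq^\omega(b)\xi\|\le\|\bq^\omega(b+\delta\xi)-\bq^\omega(b)\|+\tfrac12g\delta^2\le\operatorname{diam}\mathcal Q+\tfrac12\rho^2 .
\]
So $\bq^\omega$ is tame on $V$. By the chain and product rules, so is $f$ in either set of coordinates. The uniform Lipschitz bound on $e^\omega$ keeps the path in $V$ for small $s$, uniformly in $\omega$ and $\bd$. There $\|z'\|\le K$ and
\[
\varphi'=Df\,z',\qquad \varphi''=D^2f[z',z']+(D_mf)\,\varphi'.
\]
Hence $\varphi$ is tame, and so are its average $A$ and the power $A^n$. Thus $|R|\le Kg$, which is integrable. Likewise $\|Df^n\|+\|Df^{n+1}\|\le Kg$ on $V$, which permits differentiation under $\E$. This proves (a) and (b).

\medskip\noindent\emph{Part (c).}
In case (b) we have $CV^\omega/y_0=\exp(C)-1$ and $|C|\le K\eps$. So $(CV^\omega/y_0)^n=C^n+\frac n2C^{n+1}+O(\eps^{n+2})$ uniformly in $\omega$. Take expectations and apply (b) to $n$ and to $n+1$. The latter gives $\E[C^{n+1}]=W_{n+1}+O(\eps^{n+2})$.
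\end{proof}

\begin{rem}
Equation~\eqref{eq:key} does the work of GMM's Lemmas 1, A.1 and A.2 and of both halves of their Proposition 1. The number $\varphi'(0)$ is, of course, a directional Slutsky term, but it never has to be computed separately in levels or in shares. The paragraph on the remainder has no counterpart in their proof, which takes expectations of individual error terms without comment. Some argument is needed there: for $n\ge2$ the remainder contains the square of a price derivative, while the envelope $g$ is only assumed integrable.
\end{rem}

\section{Further results and extensions}\label{sec:ext}

\subsection{The original formula for the CLI}

The discrepancy between (b) and (c) cannot be absorbed into the error term.

\begin{prop}
For every population satisfying Assumption~\ref{ass} and every $n\ge1$, formula \emph{(c)} is false if $CV^\omega/y_0$ is replaced by $CLI^\omega$.
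\end{prop}

\begin{proof}
Raise the log price of good $j$ alone by $\eps$. The explicit terms in (c) and (b) differ by $\frac n2\eps^{n+1}\E[w_j^\omega(\bp_0,y_0)^{n+1}]$. Budget shares are positive, so this is not $O(\eps^{n+2})$.
\end{proof}

A Cobb--Douglas consumer with shares $\alpha$ and an interior optimum provides a direct check. Her CLI is exactly $\alpha^\intercal\dlp$, as (b) predicts. The original formula gives $\alpha^\intercal\dlp+\frac12(\alpha^\intercal\dlp)^2$.

The error enters in GMM's Appendix A.1. They define compensated shares by dividing compensated spending by the fixed income $y_0$, and then treat these shares as the gradient of $\log e^\omega$ in log prices. In that gradient the denominator is $e^\omega(\bp)$. The two vectors agree at the baseline, but their derivatives differ by $\bw^\omega(\bw^\omega)^\intercal$. The resulting term also appears in the CLI parts of their Propositions 1, 3 and 4. Their qualitative conclusion, that only the $n$th and $(n+1)$st moments of demand matter, holds for both indices.

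\subsection{Beyond moments}

Since the proof never expands a power, it applies to any smooth function of the loss per unit.

\begin{prop}
Let $\Phi:\mathbb R\to\mathbb R$ be twice continuously differentiable, and let $\Psi'(c)=c\,\Phi'(c)$. Under Assumption~\ref{ass}, in the notation of the proof of Theorem~\ref{thm} and for both the CV and the CLI,
\[
\E[\Phi(C/\eps)]=\E[\Phi(f)]+\frac\eps2\Big(D_\bx\E[\Phi(f)]\,\bd+D_m\E[\Psi(f)]\Big)+O(\eps^2).
\]
\end{prop}

\begin{proof}
Replace $A^n$ by $\Phi(A)$. The last equality in \eqref{eq:key} becomes the identity $fD_m\Phi(f)=D_m\Psi(f)$. Since $A$ and $f$ are bounded and tame, $\Phi(A)$ is tame, and the gradients of $\Phi(f)$ and $\Psi(f)$ are bounded by $Kg$. The remainder is therefore handled as before.
\end{proof}

\section{Conclusion}\label{sec:concl}

The expansion of GMM comes down to one derivative along the compensated price path. The factor $1/2$ arises from averaging over the path, and the factor $n/(n+1)$ from the chain rule. Neither depends on whether prices and income are measured in levels or in logarithms, so the formulas for the CV and the CLI have the same form. Applications of the original cost-of-living formula should either drop its last term or interpret it as a formula for the proportional index $CV/y_0$.

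\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baqaee, D., A. Burstein and Y. Koike-Mori (2024). Measuring welfare by matching households across time. \emph{Quarterly Journal of Economics} 139, 533--573.

Dumagan, J. C. and T. D. Mount (1991). Measuring Hicksian welfare changes from Marshallian demand functions. Cornell University, A.E. Res. 91-10.

Gauthier, C., S. Maes and R. Malhotra (2023). Consumer welfare under individual heterogeneity. arXiv:2303.01231. Numbering refers to the revised version with this title.

Hausman, J. A. (1981). Exact consumer's surplus and deadweight loss. \emph{American Economic Review} 71, 662--676.

Hausman, J. A. and W. K. Newey (2016). Individual heterogeneity and average welfare. \emph{Econometrica} 84, 1225--1248.

Hildenbrand, W. (1983). On the ``law of demand.'' \emph{Econometrica} 51, 997--1019.

Hoderlein, S. (2011). How many consumers are rational? \emph{Journal of Econometrics} 164, 294--309.

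Hurwicz, L. and H. Uzawa (1971). On the integrability of demand functions. In J. S. Chipman et al.\ (eds.), \emph{Preferences, Utility, and Demand}. Harcourt Brace Jovanovich.

Landau, E. (1913). Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen. \emph{Proceedings of the London Mathematical Society} (2) 13, 43--49.

Maes, S. and R. Malhotra (2023). Robust Hicksian welfare analysis under individual heterogeneity. CRETA Discussion Paper 84.

Maes, S. and R. Malhotra (2024). Beyond the mean: Testing consumer rationality through higher moments of demand. arXiv:2407.01538.

McKenzie, G. and I. Pearce (1976). Exact measures of welfare and the cost of living. \emph{Review of Economic Studies} 43, 465--468.

Vartia, Y. O. (1983). Efficient methods of measuring welfare change and compensated income in terms of ordinary demand functions. \emph{Econometrica} 51, 79--98.

\endgroup

\appendix
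\section{Proof of Shephard's lemma}

The argument is standard. Drop $\omega$, and let $S\subset\mathcal Q$ be the compact set of bundles that are at least as good as $\bq(\bp_0,y_0)$. As a minimum of linear functions with coefficients in $S$, the function $e$ is Lipschitz with constant $\max_{\bq\in\mathcal Q}\|\bq\|$. A bundle in $S$ that costs at most $y_0$ at $\bp_0$ is optimal at the baseline, and so equals $\bq(\bp_0,y_0)$. Hence $e(\bp_0)=y_0$.

Suppose that $(\bp,e(\bp))\in U$. Some bundle in $S$ is affordable at this budget, so the chosen bundle $\bh(\bp):=\bq(\bp,e(\bp))$ lies in $S$, and it costs $e(\bp)$. The same holds at every $\bp'$ near $\bp$. The inequalities $e(\bp')\le\bp'^\intercal\bh(\bp)$ and $e(\bp)\le\bp^\intercal\bh(\bp')$ then give
\[
(\bp'-\bp)^\intercal\bh(\bp')\le e(\bp')-e(\bp)\le(\bp'-\bp)^\intercal\bh(\bp).
\]
Since $\bh$ is continuous, $D_\bp e=\bh^\intercal$. Multiplying the $j$th entry by $p_j/e(\bp)$ gives the logarithmic form of \eqref{eq:shep}. \qed

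\end{document}
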